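\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fX}{\mathfrak X}

\begin{document}

\begin{abstract}
Gambheera computed the Fitting ideal of the minus part of the $S$-split, $T$-ramified Iwasawa module $X_S^T$ attached to an abelian CM extension of a totally real field. We give a short proof of this formula under the same hypotheses. A dimension count in Galois cohomology produces one presentation, which shows that the Fitting ideal is a determinant times a product of local factors. We compute the local factors directly, and we identify the determinant by the theorem of Dasgupta--Kakde on dual class groups. The Equivariant Tamagawa Number Conjecture and the earlier computations of shifted Fitting ideals are not needed.
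\end{abstract}

\title[A Short Proof of the Refined Main Conjecture]{A Short Proof of the Integral Equivariant Refinement of the Iwasawa Main Conjecture for Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a totally real number field $F$ and a finite abelian CM extension $H/F$. Write $H_n$ for the layers of the cyclotomic $\Z_p$-extension $H_\infty/H$, and put
$$G_n=\Gal(H_n/F),\qquad \cG=\Gal(H_\infty/F),\qquad \Lambda=\Z_p[[\cG]]^-,$$
where the minus sign selects the part on which complex conjugation acts by $-1$. We write $S_\infty$, $S_p$ and $S_{ram}$ for the sets of infinite places of $F$, of primes above $p$, and of finite primes ramified in $H_\infty$. Thus $S_p\subseteq S_{ram}$.

Let $S\supseteq S_\infty$ and $T$ be disjoint finite sets of places of $F$. Take the ray class group of $H_n$ modulo the product of the primes above $T$, divide by the classes of the finite primes above $S$, and call the $p$-part $A_S^T(H_n)$. Our object of study is the limit under the norm maps,
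$$X_S^T=\varprojlim_n A_S^T(H_n).$$
The subscript $S$ is omitted when $S=S_\infty$.

The main conjecture proved by Wiles \cite{W} determines the $0$-th Fitting ideal of $X_S^{T,-}$ after $p$ is inverted. Over $\Lambda$ itself this ideal need not be principal. Extending work of Greither--Kataoka--Kurihara \cite{GKK}, Gambheera--Popescu \cite{GP2} computed it when $S_p\subseteq S$, $S_{ram}\subseteq S\cup T$ and $T\not\subseteq S_{ram}$. These restrictions were removed in the main theorem of \cite{G}, which we reprove here.

\begin{theorem}[Gambheera]\label{main}
If $T$ is nonempty and contains no prime above $p$, then
$$\Fitt_\Lambda(X_S^{T,-})=\Theta^T_{(S\cap S_{ram})\cup S_p}(H_\infty)\prod_{v\in S_{ram}\setminus(S\cup T\cup S_p)}Q_v\prod_{v\in S_p\setminus S}\tilde J_v^\infty\prod_{v\in S\cap S_{ram}}R_v.$$
\end{theorem}

The $p$-adic $L$-function $\Theta$ is defined in section 4. The fractional ideals $Q_v$, $\tilde J_v^\infty$ and $R_v$ are defined in section 5, where we also correct a misprint in the original definition of $\tilde J_v^\infty$. The case $S=S_\infty$ refines the theorem of Wiles.

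\begin{corollary}
For $T$ as in Theorem \ref{main},
$$\Fitt_\Lambda(X^{T,-})=\Theta^T_{S_p}(H_\infty)\prod_{v\in S_{ram}\setminus(T\cup S_p)}Q_v\prod_{v\in S_p}\tilde J_v^\infty.$$
\end{corollary}

The proof in \cite{G} builds a modified Ritter--Weiss module at each layer from fundamental classes. Its Fitting ideal is found from the minus part of the Equivariant Tamagawa Number Conjecture (ETNC), as reformulated in \cite{AK2}. These modules do not form a projective system, so limits of products of fractional ideals have to be analyzed. The local factors are then taken from two separate computations, in \cite{AK1} and in the appendix of \cite{GP2}.

Our argument has three steps.
\begin{enumerate}
\item We write $X_S^{T,-}$ as a sum of $m$ modules of rank one, each free or purely local, modulo exactly $m$ relations. Its Fitting ideal is then a determinant $d$ times one factor for each prime.
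\item The same relations present the class groups of the finite layers. Transposing, and comparing with Kurihara's formula for the dual class group, we get $(d)=(\Theta)$.
\item The factors $Q_v$, $\tilde J_v^\infty$ and $R_v$ all come from one computation of minors, Lemma \ref{minors}.
\end{enumerate}

We take for granted class field theory, the duality and Euler characteristic theorems of Galois cohomology, and the existence of $p$-adic $L$-functions. The only other input is Kurihara's formula, proved by Dasgupta--Kakde \cite{DK} and recalled as Theorem \ref{DK}. Some deep input is unavoidable, because Theorem \ref{main} contains the theorem of Wiles. Ours asks less than that of \cite{G}: the formula follows from the ETNC \cite{Ku1}, and the proofs of the ETNC cited in \cite{G} themselves rest on \cite{DK}. The formula concerns only the dual module, for $S=S_\infty$ and unramified $T$, and the three ideals above do not occur in it. We use no result of \cite{G}, \cite{GP2}, \cite{AK1} or \cite{AK2}.

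Several of the ideas have earlier sources. The modules $W(D)$ below come from the translation functor of Gruenberg and Ritter--Weiss \cite{RW}, which Kataoka \cite{Ka2} recently used to describe all the class groups in a tower at once. The count in step (1) is a linear version of the presentation of global deformation rings over local ones, due to B\"ockle \cite{B} and Kisin \cite{Ki}. The invariant $\cF$ of Lemma \ref{det} is a variant of Kataoka's first shifted Fitting ideal \cite{Ka1}. The values given by Lemma \ref{minors} are essentially those of \cite{AK1,GP2}, and our choice of minors is in the spirit of the graph-theoretic method of \cite{GKT}. Step (2) runs the calculations of Greither \cite{Gr} and Kurihara \cite{Ku1} backwards. Equivariant main conjectures were deduced from \cite{DK} earlier in \cite{JN,GP1,Ku2}. Finally, we compare two sets $T$ through their union, as is done for instance in \cite{PY}.

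Section 2 contains the two algebraic lemmas. We construct the presentation in section 3 and find its determinant in section 4. Section 5 lists the local factors and completes the proof.

\section{Algebraic Preliminaries}

Put $\Lambda_n=\Z_p[G_n]^-$. We allow $n=\infty$, with $G_\infty=\cG$, $\Lambda_\infty=\Lambda$ and $A_S^T(H_\infty)=X_S^T$. If a group $D$ maps to $G_n$, then $\Delta D$ is the ideal of $\Lambda_n$ generated by the elements $g-1$ with $g\in D$. If $D$ is finite, then $N(D)=\sum_{g\in D}g$.

Write $\cG=G'\times\Gamma$ with $G'$ finite and $\Gamma\cong\Z_p$. The ring $\Lambda$ is a finite product of complete local rings, $\Lambda[1/p]$ is a product of principal ideal domains, and the total ring of fractions $\cQ$ is a product of fields. Let $\Lambda_{(p)}$ be obtained by inverting the elements of $\Z_p[[\Gamma]]$ not divisible by $p$. Since $\Lambda$ is free over $\Z_p[[\Gamma]]$,
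\begin{equation}\label{intersection}
\Lambda=\Lambda[1/p]\cap\Lambda_{(p)}.
\end{equation}
If $g\in\cG$ has infinite order and $q\in\Z$, then $g-q$ is a unit of $\Lambda_{(p)}$, because it divides $g^{|G'|}-q^{|G'|}$.

\begin{lemma}\label{det}
Let $W$ be a finitely generated $\Lambda$-module with a map $\epsilon:W\to\Lambda^m$ that becomes an isomorphism over $\cQ$. There is a unique fractional ideal $\cF(W)$ such that, for all $\rho_1,\dots,\rho_m\in W$,
$$\Fitt_\Lambda\big(W/\langle\rho_1,\dots,\rho_m\rangle\big)=\det(\epsilon\rho_1,\dots,\epsilon\rho_m)\,\cF(W).$$
We have $\cF(W\oplus W')=\cF(W)\cF(W')$, and $\cF(W)=\Lambda$ if $\epsilon$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $W=\Lambda^{b+m}/V$, so that $V$ has rank $b$, and lift $\rho_j$ to $\tilde\rho_j\in\Lambda^{b+m}$. A determinant containing more than $b$ vectors of $V$ vanishes. Hence the Fitting ideal is generated by the elements $\det(u_1,\dots,u_b,\tilde\rho_1,\dots,\tilde\rho_m)$ with $u_i\in V$, and these do not depend on the lifts. For fixed $u=(u_i)$ this expression is an alternating $m$-linear form on $W\otimes\cQ\cong\cQ^m$. It therefore equals $c_u\det(\epsilon\rho_1,\dots,\epsilon\rho_m)$ for some $c_u\in\cQ$. Let $\cF(W)$ be generated by the $c_u$.

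Taking $\rho_j$ whose determinant is a non-zero-divisor gives uniqueness. Making such a choice in $W$ and in $W'$ separately gives the product formula. The last assertion is clear.
\end{proof}

\begin{definition}
Let $D$ be a profinite group with a continuous homomorphism to $G_n$, and let $\mathfrak a_D$ be the augmentation ideal of $\Z_p[[D]]$. Set
$$W_n(D)=\Lambda_n\,\widehat\otimes_{\Z_p[[D]]}\,\mathfrak a_D,\qquad [g]=1\otimes(g-1),$$
and define $\epsilon:W_n(D)\to\Lambda_n$ by $\epsilon[g]=g-1$. We write $W(D)=W_\infty(D)$, and $\cF(D)=\cF(W(D))$ when Lemma \ref{det} applies.
\end{definition}

The map $g\mapsto[g]$ is the universal continuous $1$-cocycle. That is, $[gh]=[g]+g[h]$, and $\Hom(W_n(D),M)=Z^1(D,M)$ for profinite $\Lambda_n$-modules $M$. In particular, if $U$ is a closed normal subgroup with trivial image in $G_n$, then $W_n(D/U)$ is obtained from $W_n(D)$ by imposing $[u]=0$ for $u\in U$.

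\begin{lemma}\label{minors}
Let $D=C_1\times\dots\times C_r$ map continuously to $\cG$ with infinite image. Suppose that each $C_i$ is procyclic, and is finite or has $\Z_p$ as a quotient. For $E\subseteq\{1,\dots,r\}$, with complement $E'$, put $C_E=\prod_{i\in E}C_i$. Then $\cF(D)$ is defined and
$$\cF(D)=\sum_{E:\ C_{E'}\text{ finite}}N(C_{E'})\,(\Delta C_E)^{|E|-2}.$$
\end{lemma}

When $|E|=1$ the ideal $\Delta C_E$ is generated by a non-zero-divisor, so the exponent $-1$ makes sense.

\begin{proof}
Choose generators $g_i$ of $C_i$, numbered so that $g_1$ has infinite order in $\cG$. Put $x_i=g_i-1$ and $w_i=[g_i]$. Put $N_i=N(C_i)$ if $C_i$ is finite, and $N_i=0$ otherwise.

A cocycle with values in a finite module $M$ is a lift of $D\to\cG$ to $M\rtimes\cG$. Elements $(m_i,g_i)$ define such a lift exactly when they commute and $(m_i,g_i)^{|C_i|}=1$ for the finite $C_i$. An infinite $C_i$ imposes no condition on the order, as $M$ is a $p$-group. So $W(D)$ has generators $w_i$ and relations
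$$N_iw_i=0,\qquad x_jw_i-x_iw_j=0.$$
In particular $x_1$ kills $W(D)/\Lambda w_1$, so $\epsilon$ is an isomorphism over $\cQ$. The ideal $x_1\cF(D)=\Fitt_\Lambda(W(D)/\Lambda w_1)$ is generated by the minors of size $r-1$ of the relation matrix with its first column deleted.

Take a nonzero such minor, and let $E'$ be the set of $i$ for which it uses the row $N_iw_i$. Then $C_{E'}$ is finite and $1\in E$. The minor equals $\pm N(C_{E'})f$, where $f$ is a minor of the rows $x_jw_i-x_iw_j$ in the columns $E\setminus\{1\}$. If $E=\{1\}$, then $f=1$. Otherwise, since $N_ix_i=0$, we may put $x_i=0$ in $f$ for all $i\in E'$. Regard $f$ as a homogeneous polynomial of degree $|E|-1$ in indeterminates $x_j$, $j\in E$. It vanishes at $x_1=0$, because every row is then orthogonal to $(x_j)_{j\in E\setminus\{1\}}$. In both cases the minor lies in $x_1N(C_{E'})(\Delta C_E)^{|E|-2}$.

Conversely, let $C_{E'}$ be finite and $|E|=k+1$. Let $\mu$ be a monomial of degree $k$ in the $x_j$, $j\in E$, which is divisible by $x_1$ if $k>0$. Renumber the indices other than $1$ so that $E=\{1,\dots,k+1\}$ and the variables occurring in $\mu$ come first. Listing the factors in increasing order, we get $\mu=x_{j_1}\cdots x_{j_k}$ with $j_t\le t$. The rows
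$$x_{j_t}w_{t+1}-x_{t+1}w_{j_t}\quad(1\le t\le k),\qquad N_iw_i\quad(i\in E')$$
give a triangular minor, equal to $N(C_{E'})\mu$. This proves the other inclusion.
\end{proof}

\section{The presentation by local modules}

Fix finite sets $\Sigma$ and $\Omega$ of finite primes of $F$ with
$$S_p\subseteq\Sigma\subsetneq\Omega,\qquad S_{ram}\subseteq\Omega.$$
Let $\Pi$ be the Galois group of the maximal extension of $F$ unramified outside $\Omega\cup S_\infty$. Let $\Pi_v$ be the absolute Galois group of $F_v$, mapped to $\Pi$ by a choice of embedding. Choose a complex conjugation $c\in\Pi$ and put $\fX=W(\Pi)/\Lambda[c]$.

Since $c-1$ acts as $-2$ on a profinite $\Lambda$-module $M$, each class in $H^1(\Pi,M)$ contains exactly one cocycle vanishing at $c$. Hence
\begin{equation}\label{represent}
\Hom_\Lambda(\fX,M)=H^1(\Pi,M).
\end{equation}
The groups $H^1(\Pi,M)$ and $H^1(\Pi_v,M)$ are finite for finite $M$, so $\fX$ and $W(\Pi_v)$ are finitely generated by Nakayama's lemma. Choose a surjection $\Lambda^a\to\fX$. Together with the natural maps $W(\Pi_v)\to\fX$, it defines an exact sequence
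\begin{equation}\label{VPX}
0\to V\to P\to\fX\to0,\qquad P=\Lambda^a\oplus\bigoplus_{v\in\Sigma}W(\Pi_v).
\end{equation}

\begin{proposition}\label{relations}
The module $V$ can be generated by $m=a+|\Sigma|$ elements.
\end{proposition}

\begin{proof}
By Nakayama's lemma it suffices to show that $\dim\Hom_\Lambda(V,\F)\le m$ for each residue field $\F$ of $\Lambda$, all dimensions being over $\F$. Put $h^i=\dim H^i(\Pi,\F)$ and $h_v^i=\dim H^i(\Pi_v,\F)$. Let $L$ be the kernel of
$$H^2(\Pi,\F)\to\bigoplus_{v\in\Sigma}H^2(\Pi_v,\F).$$
This map is surjective. Indeed, with $\F'=\Hom(\F,\mu_p)$, the Poitou--Tate sequence \cite[8.6.10]{NSW} ends in
$$H^2(\Pi,\F)\to\bigoplus_{v\in\Omega}H^2(\Pi_v,\F)\to H^0(\Pi,\F')^\vee\to0,$$
and a single summand $H^2(\Pi_v,\F)=H^0(\Pi_v,\F')^\vee$ with $v\in\Omega\setminus\Sigma$ already maps onto the last term. Thus $\dim L=h^2-\sum_{v\in\Sigma}h_v^2$.

Let $\kappa\in H^1(\Pi,\fX)$ be the class of $g\mapsto[g]$, and let $\xi\in H^2(\Pi,V)$ be its image under the connecting map of \eqref{VPX}. On $\Pi_v$, for $v\in\Sigma$, this cocycle lifts to $W(\Pi_v)\subseteq P$, so $\xi$ restricts to zero. Hence $f\mapsto f_*\xi$ is a linear map $\Hom_\Lambda(V,\F)\to L$.

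Suppose that $f_*\xi=0$, and let $0\to\F\to P_f\to\fX\to0$ be the pushout of \eqref{VPX} along $f$. Then $\kappa$ lifts to $H^1(\Pi,P_f)$. By \eqref{represent} the pushout splits, so $f$ extends to $P$. We obtain an exact sequence
$$0\to H^1(\Pi,\F)\to\Hom_\Lambda(P,\F)\to\Hom_\Lambda(V,\F)\to L.$$
Since $\dim Z^1(\Pi_v,\F)=1-h_v^0+h_v^1$, it follows that
$$\dim\Hom_\Lambda(V,\F)\le m+(h^2-h^1)-\sum_{v\in\Sigma}(h_v^0-h_v^1+h_v^2).$$
Every complex conjugation acts on $\F$ by $-1$, so the global Euler characteristic formula \cite[8.7.4]{NSW} reads $h^2-h^1=-[F:\Q]$. By the local formula \cite[7.3.1]{NSW}, the term of the sum at $v$ is $-[F_v:\Q_p]$ if $v\mid p$, and $0$ otherwise. As $S_p\subseteq\Sigma$, the right hand side is $m$.
\end{proof}

\begin{definition}\label{matrix}
Fix generators $\rho_1,\dots,\rho_m$ of $V$. Let $\epsilon:P\to\Lambda^m$ be the sum of the identity of $\Lambda^a$ and the maps $\epsilon:W(\Pi_v)\to\Lambda$. Let $\mathbf M$ be the matrix with columns $\epsilon\rho_j$, and put $d_\Sigma=\det\mathbf M$.
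\end{definition}

These choices do not involve $S$, $T$ or $n$. Those data enter only through the following quotients of $\Pi_v$:
$$D_{v,n}=\begin{cases}\Pi_v&\text{if }v\in T,\\ \Gal(H_nF_v/F_v)&\text{if }v\in S,\\ \Gal(H_nF_v^{ur}/F_v)&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{presentation}
Suppose that $S\subseteq\Omega\cup S_\infty$ and $\Omega\setminus\Sigma\subseteq T\subseteq\Omega\setminus S_p$. Then for $0\le n\le\infty$,
$$A_S^T(H_n)^-\cong P_n/\langle\rho_1,\dots,\rho_m\rangle,\qquad\text{where }P_n=\Lambda_n^a\oplus\bigoplus_{v\in\Sigma}W_n(D_{v,n}).$$
\end{proposition}

\begin{proof}
Let $U_v=\ker(\Pi_v\to D_{v,n})$. The right hand side is obtained from $\fX\otimes_\Lambda\Lambda_n$ by imposing $[u]=0$ for $u\in U_v$ and $v\in\Sigma$. By \eqref{represent}, its homomorphisms to a finite $\Lambda_n$-module $M$ are the classes in $H^1(\Pi,M)$ that vanish on all these $U_v$.

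The central element $c$ of $G_n$ acts by $-1$, so all the groups $H^i(G_n,M)$ vanish. Restriction therefore identifies $H^1(\Pi,M)$ with the continuous $G_n$-equivariant homomorphisms $\ker(\Pi\to G_n)\to M$. Such a homomorphism kills the $U_v$ exactly when the abelian $p$-extension of $H_n$ that it cuts out is unramified outside $T$ and split at $S$. Ramification at $T$ is automatically tame. By class field theory these are the homomorphisms $A_S^T(H_n)^-\to M$. The identification is natural in $M$, which proves the claim.
\end{proof}

\section{On Kurihara's formula}

For a finite prime $v$, let $\cI_v\subseteq\cG_v\subseteq\cG$ be its inertia and decomposition groups, and let $\sigma_v\in\Pi_v$ be a lift of Frobenius. For finite $n$, let $I_{v,n}$ be the image of $\cI_v$ in $G_n$ and put $e_{v,n}=N(I_{v,n})/|I_{v,n}|$. If $v\nmid p$, then $\cI_v\cong I_{v,n}$ and $\sigma_v$ has infinite order in $\cG$. In that case we put
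$$e_v=N(\cI_v)/|\cI_v|,\qquad \alpha_v=1-e_v\sigma_v^{-1},\qquad \delta_v=1-e_v\sigma_v^{-1}\mathbf Nv.$$
Both $\alpha_v$ and $\delta_v$ are units of $\cQ$.

\begin{definition}
For disjoint finite sets $\Sigma$ and $T$ of finite primes, $\Theta_\Sigma^T(H_n)\in\Q[G_n]^-$ is the minus part of the value at $s=0$ of the continuation of
$$\prod_{v\notin\Sigma\cup S_\infty}(1-e_{v,n}\sigma_v^{-1}\mathbf Nv^{-s})^{-1}\prod_{v\in T}(1-e_{v,n}\sigma_v^{-1}\mathbf Nv^{1-s}).$$
\end{definition}

These values are compatible as $n$ varies. If $S_p\subseteq\Sigma$ and $T\ne\emptyset$, their denominators are bounded at $p$ by Deligne--Ribet \cite{DR}, since the factor at any $v\in T$ removes the pole at the cyclotomic character. They then define an element $\Theta_\Sigma^T=\Theta_\Sigma^T(H_\infty)$ of $\Lambda[1/p]$. For $v\notin\Sigma\cup T$ we have
\begin{equation}\label{euler}
\Theta_{\Sigma\cup\{v\}}^T=\alpha_v\Theta_\Sigma^T,\qquad \Theta_\Sigma^{T\cup\{v\}}=\delta_v\Theta_\Sigma^T.
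\end{equation}
Since $L(0,\psi)\ne0$ for odd $\psi$ of finite order, $\Theta_{S_p}^T$ is nonzero at every such character that is ramified at all of $S_p$. Each factor of $\Lambda[1/p]$ has such characters, so every $\Theta_\Sigma^T$ is a unit of $\cQ$.

From now on $T_0$ is a set of two finite primes outside $S_{ram}$ with different residue characteristics. We give Pontryagin duals the action $(gf)(x)=f(gx)$. With this convention, the $p$-part of \cite[Theorem 1.4]{DK} for $H_n/F$ and $T_0$ is the following.

\begin{theorem}[Dasgupta--Kakde]\label{DK}
For finite $n$, put $A_n=A^{T_0}(H_n)^-$. Then
$$\Fitt_{\Lambda_n}(A_n^\vee)=\Theta_\emptyset^{T_0}(H_n)\prod_v\big(N(I_{v,n}),\,1-e_{v,n}\sigma_v^{-1}\big),$$
where $v$ runs over the finite primes ramified in $H_n/F$.
\end{theorem}

\begin{proposition}\label{determinant}
In the setting of section 3, suppose that $\Omega\setminus\Sigma=T_0$. Then $d_\Sigma\Lambda=\Theta_\Sigma^{T_0}\Lambda$.
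\end{proposition}

\begin{proof}
Take $k$ so large that the primes above $p$ are ramified in $H_k/F$ and totally ramified in $H_\infty/H_k$. Put $n=2k$. For $v\mid p$, the projection $\Lambda_n\to\Lambda_k$ then sends $N(I_{v,n})$ to $p^kN(I_{v,k})$. We compute the image of both sides of Theorem \ref{DK} in $\Lambda_k/p^k$, in terms of the fractional ideal
$$K=\prod_{v\in\Sigma\setminus S_p}(1,\nu_v),\qquad \nu_v=\frac{N(\cI_v)}{\sigma_v-1}.$$

\emph{The left hand side.} Apply Proposition \ref{presentation} to the pair $(S_\infty,T_0)$. For $v\in\Sigma$ we have $D_{v,n}=I\times\widehat\Z$, where $I=I_{v,n}$ and $\sigma_v$ generates $\widehat\Z$. The map $\epsilon$ identifies $W_n(I)$ with $\Delta I$, because $\Lambda_n$ is flat over $\Z_p[I]$. A cocycle on $D_{v,n}$ that vanishes on $I$ is given by an arbitrary $I$-invariant value at $\sigma_v$. Hence there is an exact sequence
$$0\to\Delta I\to W_n(D_{v,n})\to\Lambda_n/\Delta I\to0,$$
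in which $[\sigma_v]$ maps to $1$ and $\epsilon$ restricts to the inclusion of $\Delta I$. In particular $P_n$ is a $\Z_p$-lattice of the same rank as $\Lambda_n^m$.

The functor $(-)^*=\Hom_{\Lambda_n}(-,\Lambda_n)\cong\Hom_{\Z_p}(-,\Z_p)$ is exact on lattices. So $(\Delta I)^*$ is generated by the inclusion, and $W_n(D_{v,n})^*$ is generated by $\epsilon$ and the map $\eta_v$ given by
$$\eta_v[i]=0\quad(i\in I),\qquad \eta_v[\sigma_v]=N(I).$$
The map $\Lambda_n^m\to P_n$ defined by the $\rho_j$ has finite cokernel $A_n$, so it is injective. Therefore $A_n^\vee=\Ext^1_{\Z_p}(A_n,\Z_p)$ is the cokernel of $P_n^*\to\Lambda_n^m$. In other words, $A_n^\vee$ is $\Lambda_n^m$ modulo the rows of $\mathbf M$ and one extra row $(\eta_v\rho_j)_j$ for each $v\in\Sigma$.

If $v\mid p$, the extra row vanishes in $\Lambda_k/p^k$. If $v\nmid p$, then $\nu_v\epsilon$ maps $W(D_{v,\infty})$ into $\Lambda$ and reduces to $\eta_v$, as one sees on generators. So the extra row is the reduction of $\nu_v$ times row $v$ of $\mathbf M$. Over $\Lambda$, a nonzero maximal minor must use exactly one row from each of these proportional pairs. Thus $d_\Sigma K$ is an ideal of $\Lambda$ with the same image in $\Lambda_k/p^k$ as the left hand side.

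\emph{The right hand side.} Since $\alpha_v\nu_v=\sigma_v^{-1}N(\cI_v)$, we have
$$\Theta_\Sigma^{T_0}K=\Theta_{S_p}^{T_0}\prod_{v\in S_{ram}\setminus S_p}\big(N(\cI_v),\alpha_v\big).$$
Multiply out this product and the one in Theorem \ref{DK}. At every layer from $k$ on, the generators above project to those generators in Theorem \ref{DK} that have no factor $N(I_{v,\ast})$ with $v\mid p$. In particular they lie in $\Lambda$. Each remaining generator at layer $n$ projects to a multiple of $p^k$ times a generator at layer $k$, and so vanishes in $\Lambda_k/p^k$. Thus $\Theta_\Sigma^{T_0}K$ is an ideal of $\Lambda$ with the same image as the right hand side.

Ideals of $\Lambda=\varprojlim_k\Lambda_k/p^k$ are closed, so $d_\Sigma K=\Theta_\Sigma^{T_0}K$. Now $K$ contains $1$, so it becomes invertible over the product of principal ideal domains $\Lambda[1/p]$. It becomes the unit ideal over $\Lambda_{(p)}$, which contains every $\nu_v$. Hence $d_\Sigma/\Theta_\Sigma^{T_0}$ is a unit of both rings, and by \eqref{intersection} it is a unit of $\Lambda$.
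\end{proof}

\section{Iwasawa theoretic consequences}

We first recall the local ideals of Theorem \ref{main}.

\begin{definition}
Let $v$ be a finite prime. Write $\cI_v=I_1\times\dots\times I_s$ with finite cyclic factors, except that $I_s\cong\Z_p$ when $v\mid p$. Let $Z_{i,v}$ be generated by the products $N(I_{l_1})\cdots N(I_{l_{s-i}})$ over $s-i$ distinct finite factors, and put
$$J_v=\sum_{i=1}^sZ_{i,v}\,(\Delta\cG_v)^{i-1}.$$
For $v\mid p$ set $\tilde J_v^\infty=J_v$. For $v\nmid p$ set $Q_v=N(\cI_v)\Lambda+\alpha_vJ_v$. For any $v$ set
$$R_v=\sum_{\cG_v=A\times B,\ A\text{ finite}}N(A)\,(\Delta B)^{r_B-2},$$
where $r_B$ is the least number of topological generators of $B$.
\end{definition}

\begin{remark}
The exponent $i-1$ is missing from the displayed definition of $\tilde J_v^\infty$ in \cite{G}. This is a misprint. The ideal arises there as the limit of the ideals $\mathcal J(I)$ of \cite[\S2]{G}, which carry the exponent.
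\end{remark}

The three possibilities for $D_{v,\infty}$ are $\cG_v$, $\cI_v\times\widehat\Z$ with $\sigma_v$ generating the second factor, and $\Pi_v$.

\begin{proposition}\label{local}
Let $v$ be a finite prime.
\begin{enumerate}
\item $\cF(\cG_v)=R_v$.
\item $\cF(\cI_v\times\widehat\Z)$ equals $\tilde J_v^\infty$ if $v\mid p$, and $\alpha_v^{-1}Q_v$ if $v\nmid p$.
\item If $v\nmid p$, then $\cF(\Pi_v)$ is defined and equals $\alpha_v^{-1}\delta_v\Lambda$.
\end{enumerate}
If $v\notin S_{ram}$, the ideals in (1) and (2) both equal $\alpha_v^{-1}\Lambda$.
\end{proposition}

\begin{proof}
The last assertion is the case $r=1$ of Lemma \ref{minors}.

(1) Apply Lemma \ref{minors} to any decomposition of $\cG_v$. Each term lies in $R_v$, because $B=C_E$ has $r_B\le|E|$. Conversely, given $\cG_v=A\times B$, split $A$ into cyclic groups and $B$ into $r_B$ procyclic groups. For this decomposition the lemma shows that $N(A)(\Delta B)^{r_B-2}\subseteq\cF(\cG_v)$.

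(2) Apply Lemma \ref{minors} to $I_1\times\dots\times I_s\times\widehat\Z$. Since $N(C_{E'})$ kills $\Delta C_{E'}$, the terms with $|E|=i+1\ge2$ add up to $Z_{i,v}(\Delta\cG_v)^{i-1}$. Together they give $J_v$. A term with $|E|=1$ occurs only if $v\nmid p$. It is generated by $N(\cI_v)/(\sigma_v-1)=\sigma_v^{-1}\alpha_v^{-1}N(\cI_v)$.

(3) Let $U$ be the kernel of the map from the inertia subgroup of $\Pi_v$ onto its maximal pro-$p$ quotient $\Z_p$. The order of $U$ is prime to $p$. We treat one local factor of $\Lambda$ at a time. If $U$ acts nontrivially on it, then $e_v=0$, and $H^0(\Pi_v,M)=H^1(\Pi_v,M)=0$ for all finite modules $M$ over this factor. So $\epsilon$ is an isomorphism and both sides are the unit ideal.

If $U$ acts trivially, all cocycles factor through $\Pi_v/U=\Z_p\rtimes\widehat\Z$. This group has generators $\tau$ and $\sigma=\sigma_v$, with the relation $\sigma\tau=\tau^q\sigma$ for $q=\mathbf Nv$. Hence $W(\Pi_v)$ has generators $[\sigma]$, $[\tau]$ and the single relation
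$$[\sigma]+\sigma[\tau]=(1+\tau+\dots+\tau^{q-1})[\tau]+\tau^q[\sigma].$$
As $\cG$ is abelian, $\tau^{q-1}$ acts trivially, and the sum in parentheses is $1+(q-1)e_v$. So $W(\Pi_v)/\Lambda[\sigma]$ is cyclic, with annihilator generated by the non-zero-divisor $\sigma-1-(q-1)e_v$. Therefore $\cF(\Pi_v)$ is defined and is generated by
$$\frac{\sigma-1-(q-1)e_v}{\sigma-1}=\frac{\delta_v}{\alpha_v}.$$
The last equality is checked by setting $e_v=0$ and $e_v=1$.
\end{proof}

For any data as in Proposition \ref{presentation}, Lemma \ref{det} now applies to $P_\infty$ and gives
\begin{equation}\label{product}
\Fitt_\Lambda(X_S^{T,-})=d_\Sigma\prod_{v\in\Sigma}\cF(D_{v,\infty}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma'$ be the set of finite primes in $(S\cup S_{ram})\setminus T$. It contains $S_p$. Choose $T_0$ disjoint from $\Sigma'\cup T$, and put
$$\Omega=\Sigma'\cup T\cup T_0,\qquad \mathcal L=\prod_{v\in\Sigma'}\cF(D_{v,\infty}),\qquad \delta=\prod_{v\in T_0}\delta_v.$$

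First take $\Sigma=\Sigma'\cup T$. We apply \eqref{product} to the pair $(S,T\cup T_0)$. By Propositions \ref{determinant} and \ref{local}(3) and by \eqref{euler},
$$\Fitt_\Lambda(X_S^{T\cup T_0,-})=\Theta_{\Sigma'\cup T}^{T_0}\,\mathcal L\prod_{v\in T}\alpha_v^{-1}\delta_v=\delta\,\Theta_{\Sigma'}^T\,\mathcal L.$$

Next take $\Sigma=\Sigma'\cup T_0$, which is a proper subset of $\Omega$ because $T\ne\emptyset$. Now \eqref{product} applies to both $(S,T)$ and $(S,T\cup T_0)$, with the same determinant. The two products differ only at $v\in T_0$, where the factors are $\alpha_v^{-1}$ and $\alpha_v^{-1}\delta_v$ respectively. Hence
$$\Fitt_\Lambda(X_S^{T\cup T_0,-})=\delta\,\Fitt_\Lambda(X_S^{T,-}).$$
Cancelling $\delta$, we find that $\Fitt_\Lambda(X_S^{T,-})=\Theta_{\Sigma'}^T\,\mathcal L$.

By Proposition \ref{local}, the factor of $\mathcal L$ at $v\in\Sigma'$ is
$$\begin{cases}R_v&\text{if }v\in S\cap S_{ram},\\ \tilde J_v^\infty&\text{if }v\in S_p\setminus S,\\ \alpha_v^{-1}Q_v&\text{if }v\in S_{ram}\setminus(S\cup T\cup S_p),\\ \alpha_v^{-1}\Lambda&\text{if }v\in S\setminus S_{ram}.\end{cases}$$
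By \eqref{euler}, the elements $\alpha_v^{-1}$ in the last two lines turn $\Theta_{\Sigma'}^T$ into $\Theta^T_{(S\cap S_{ram})\cup S_p}$. This is the formula of Theorem \ref{main}.
\end{proof}

\end{document}
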